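\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmletter}{Theorem}
\renewcommand*{\thethmletter}{\Alph{thmletter}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Th}{Th}

\title{The ranks of maximal free ground floors and weight in the theory of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finitely generated group with the first order theory of a non-abelian free group can be a hyperbolic tower over many free subgroups. We determine which sets occur as the set of ranks of the maximal ones: they are exactly the finite non-empty sets of positive integers. Countable models realise every non-empty set of positive integers, and one of them has maximal independent sets of generic elements of all the sizes $1,2,\ldots,\aleph_0$. We also prove that every non-algebraic type over the empty set has infinite weight, both in the theory of free groups and in that of any non-cyclic torsion-free hyperbolic group.
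\end{abstract}

\section{Introduction}

By the solution of Tarski's problem, due to Kharlampovich--Myasnikov \cite{KM} and Sela \cite{Sel6}, the non-abelian free groups have a common first order theory $T_{fg}$. Its finitely generated models are the non-abelian hyperbolic towers over free groups, and Sela proved that it is stable \cite{Sel8}. There is a unique generic type $p_0$ over the empty set, and Pillay showed that in a free group of finite rank, the maximal independent sets of realisations of $p_0$ are the bases \cite{Pil09}. Such sets are therefore the natural substitute for bases in an arbitrary model $M$. We write $\Spec(M)$ for the set of their cardinalities.

For a finitely generated model $G$, this invariant has a geometric meaning. Following Br\"uck \cite{Bru}, a free subgroup $H\leq G$ is a \emph{maximal free ground floor} if $G$ is a hyperbolic tower over $H$, and is a hyperbolic tower over no free subgroup having $H$ as a proper free factor. By work of Perin and Sklinos \cite{PS}, $\Spec(G)$ is the set of ranks of these subgroups.

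Louder, Perin and Sklinos \cite{LPS} found the first model in which this rank is not unique. Br\"uck \cite[Theorem A]{Bru} then constructed, for every $n$, a finitely generated model with maximal free ground floors of ranks $2$ and $n+2$; all the intermediate ranks occur in his groups as well \cite[Remark 5.4]{Bru}. To our knowledge, this is the strongest result on the question so far. It leaves open whether $\Spec(G)$ can have gaps, and whether it can contain $1$ together with larger numbers. Our main result describes all possibilities.

\begin{thmletter}\label{A}
Let $k\geq 2$ and let $n_1,\ldots,n_k$ be positive integers, not necessarily distinct. There is a finitely generated one-ended model of $T_{fg}$ whose maximal free ground floors form exactly $k$ conjugacy classes, of ranks $n_1,\ldots,n_k$.

A set is of the form $\Spec(G)$ for a finitely generated model $G$ of $T_{fg}$ if and only if it is a finite non-empty set of positive integers.
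\end{thmletter}

The groups are explicit. They consist of free groups of ranks $n_1,\ldots,n_k$, arranged in a row and joined by four times punctured spheres. Spheres glued in this pattern are used in \cite{Bru}, where all four boundary components go to the same group. The idea of letting a surface of Euler characteristic $-2$ join two \emph{different} groups comes from Guirardel, Levitt and Sklinos \cite{GLS}, who use it to produce hyperbolic groups without proper elementary subgroups. What we add is a choice of gluing for which all ground floors can be listed. The construction also passes to unions of elementary chains.

\begin{thmletter}\label{B}
\begin{enumerate}
\item Every non-empty set of positive integers is equal to $\Spec(M)$ for some countable model $M$ of $T_{fg}$.
\item There is a countable model $M$ of $T_{fg}$ with $\Spec(M)=\{1,2,\ldots\}\cup\{\aleph_0\}$.
\end{enumerate}
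\end{thmletter}

Such behaviour is only possible because $p_0$ has infinite weight, as shown by Pillay \cite{Pil09} and Sklinos \cite{Skl}. Br\"uck \cite[Theorem B]{Bru} extended this to the non-algebraic $1$-types over the empty set that are realised in a free group. These are only countably many, whereas prescribing for which primes $p$ an element is a $p$-th power already gives continuum many $1$-types. We remove the hypothesis on realisations, and allow more general theories.

\begin{thmletter}\label{C}
Let $\Gamma$ be a non-cyclic torsion-free hyperbolic group, for instance a non-abelian free group of finite rank. In $\Th(\Gamma)$, every non-algebraic type of a finite tuple of group elements over the empty set has infinite weight.
\end{thmletter}

Sections \ref{S:towers} and \ref{S:model} collect what we need from geometric group theory and from model theory. In Section \ref{S:chains}, we introduce our groups and classify their hyperbolic floors. Theorems \ref{A} and \ref{B} are deduced in Section \ref{S:ranks}. Section \ref{S:weight}, which does not depend on Sections \ref{S:chains} and \ref{S:ranks}, proves Theorem \ref{C}.

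\section{Trees, surfaces and hyperbolic towers}\label{S:towers}

\subsection{Actions on trees}
We use Bass-Serre theory as in \cite{Ser}. Trees are simplicial, actions have no inversions, and $G_x$ is the stabiliser of a vertex or edge $x$. An element or subgroup is \emph{elliptic} if it fixes a vertex. A $G$-tree is called \emph{cyclic} if its edge stabilisers are cyclic, possibly trivial. We write $[x,y]=xyx^{-1}y^{-1}$.

\begin{defi}
An element $c\neq1$ of a finitely generated free group $V$ is \emph{filling} if $V$ is elliptic in every cyclic $V$-tree in which $c$ is elliptic.
\end{defi}

A generator of $\Z$ is filling. In higher rank, filling elements are provided by a theorem of Cashen and Manning.

\begin{fact}[\cite{CM}; see also {\cite[Theorem 4.1]{GLr}}]\label{F:filling}
In a free group of finite rank at least $2$, a cyclically reduced word that contains all reduced words of length $3$ as subwords is filling.
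\end{fact}

\subsection{Surface groups}
Surfaces are compact and connected. By an \emph{essential curve} we mean a two-sided simple closed curve that is neither null-homotopic nor parallel to the boundary.

\begin{fact}[{\cite[Theorem III.2.6]{MS}}; see also {\cite[Lemma 3.2]{LPS}}]\label{F:dual}
Let $\Sigma$ be a surface with boundary and $\chi(\Sigma)<0$. Suppose that $\pi_1(\Sigma)$ acts on a cyclic tree without a global fixed point, and that the boundary subgroups are elliptic. Then the minimal invariant subtree is, up to subdivision, the tree dual to a non-empty family of disjoint essential curves.
\end{fact}

In particular, each edge of this subtree is fixed by an element representing an essential curve.

A surface with non-empty boundary is \emph{non-exceptional} if it is a once punctured torus or has Euler characteristic at most $-2$. Such a surface carries a pseudo-Anosov homeomorphism (see \cite[Section 2]{GLS}). Hence every essential curve $\gamma$ on it crosses some other essential curve $\gamma'$ essentially, which means that $\gamma$ is hyperbolic in the tree dual to $\gamma'$.

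\subsection{Floors and towers}
We use the definitions of \cite{Bru}. In \cite{LPS}, the same objects are called extended hyperbolic floors and towers.

\begin{defi}
A \emph{surface splitting} of $G$ is a decomposition of $G$ as a finite graph of groups with at least one edge, in which each edge joins a \emph{surface vertex} to a \emph{non-surface vertex}. The group of a surface vertex is the fundamental group of a non-exceptional surface. The edges at this vertex correspond bijectively to the boundary components, and carry their fundamental groups.
\end{defi}

In the tree of a surface splitting, two distinct edges at a surface vertex have stabilisers that intersect trivially. Consequently (compare \cite[Lemma 4.4]{Bru}),
\begin{equation}\label{acyl}
\text{a non-trivial element fixes at most one non-surface vertex.}
\end{equation}

\begin{defi}
Let $r\colon G\to G'$ be a retraction onto a subgroup. Then $(G,G',r)$ is a \emph{hyperbolic floor} if $G$ has a surface splitting with two properties. First, $G'$ is the free product of the stabilisers of the non-surface vertices in a lift of a maximal subtree. Second, the surface vertex groups have non-abelian images under $r$; if $G'$ is cyclic, it suffices that this holds for some retraction $G*\Z\to G'*\Z$.

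A non-cyclic group $G$ is a \emph{hyperbolic tower} over $H$ if there are subgroups $G=G_0\geq\ldots\geq G_m\geq H$, with $m\geq0$, such that
\begin{itemize}
\item for $i<m$, there is a hyperbolic floor $(G_i,G_{i+1},r_i)$ whose splitting has $H$ in a non-surface vertex group;
\item $G_m$ is the free product of $H$, a free group, and finitely many (possibly no) groups of closed surfaces of Euler characteristic at most $-2$.
\end{itemize}
\end{defi}

\begin{fact}[Sela \cite{Sel6,Sel7}; see {\cite[Theorems 3.6 and 3.8]{LPS}} and {\cite[Section 2]{GLS}}]\label{F:Sela}\leavevmode
\begin{enumerate}
\item A finitely generated group is a model of $T_{fg}$ if and only if it is non-abelian and a hyperbolic tower over a free subgroup. Such a group is torsion-free and hyperbolic.
\item If a torsion-free hyperbolic group $G$ is a hyperbolic tower over a non-abelian subgroup $H$, then $H$ is an elementary subgroup of $G$, written $H\preceq G$.
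\end{enumerate}
\end{fact}

\section{Model-theoretic background}\label{S:model}

Our reference for stability theory is \cite{Pil96}. The theory of every torsion-free hyperbolic group is stable \cite{Sel8}. Independence always means forking independence, over $\emptyset$ unless stated otherwise. A formula in one variable is \emph{generic} if finitely many left translates of the set it defines cover the group, and a type is generic if all its formulas are. In a stable group, generic types exist over every set, they do not fork over $\emptyset$, and their non-forking extensions are again generic.

In $T_{fg}$, the generic type $p_0$ over $\emptyset$ is the type of a primitive element of a free group \cite{Pil08}. In particular, a realisation of $p_0$ is not a proper power. For brevity, we call an independent set of realisations of $p_0$ a \emph{generic system}. Being a generic system is a property of the types of the finite subsets, so it is unaffected by automorphisms and by passing to elementary subgroups or extensions.

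\begin{fact}\label{F:generic}
Let $G$ be a finitely generated model of $T_{fg}$.
\begin{enumerate}
\item \cite[Theorem 7.1]{PS}, \cite[Theorem 3.10]{LPS} A finite non-empty set $U\subseteq G$ is a generic system if and only if $\langle U\rangle$ is free with basis $U$ and $G$ is a hyperbolic tower over $\langle U\rangle$.
\item \cite{Pil09} If $G$ is free, its maximal generic systems are its bases.
\item \cite[Section 4]{LPS} The type $p_0$ is realised in $G$.
\end{enumerate}
\end{fact}

By the first item, the maximal free ground floors of $G$ are the subgroups generated by maximal generic systems \cite[Corollary 4.8]{Bru}. The easy half of Theorem \ref{A} follows at once.

\begin{lem}\label{L:finite}
If $G$ is a finitely generated model of $T_{fg}$, then $\Spec(G)$ is a finite non-empty set of positive integers.
\end{lem}
\begin{proof}
If $G$ is a hyperbolic tower over $H$, then $H$ is a retract of $G$. So by Fact \ref{F:generic}(1), the size of a generic system is at most the number of generators of $G$. By Fact \ref{F:generic}(3), maximal generic systems are non-empty.
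\end{proof}

\section{Chains of free groups and their floors}\label{S:chains}

In this section, we define the groups that will serve as examples and determine their surface splittings. The outcome is Corollary \ref{C:descent}, which allows us to study generic systems by induction.

\subsection{Chains}

\begin{defi}
A \emph{chain} is a family $(V_i,a_i,b_i)$, indexed by an interval of $\Z$, in which $V_i$ is a finitely generated free group and $a_i,b_i\in V_i\setminus\{1\}$. For a finite non-empty interval $I$ of indices, we put
\[
G_I=\left\langle\, V_i\ (i\in I),\ \ s_i,t_i\ (i,i+1\in I)\ \middle|\ [b_i^2,s_i]=[a_{i+1}^2,t_i]\,\right\rangle .
\]
The \emph{gluing elements} of $V_i$ in $I$ are $a_i$, if $i-1\in I$, and $b_i$, if $i+1\in I$. We call $I$ \emph{rigid} if $|I|\geq2$ and each $V_i$ with $i\in I$ has a gluing element in $I$ that is filling.
\end{defi}

The $i$-th relation can be written as $d_1d_2d_3d_4=1$, where
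\[
d_1=b_i^2,\qquad d_2=s_ib_i^{-2}s_i^{-1},\qquad d_3=t_ia_{i+1}^2t_i^{-1},\qquad d_4=a_{i+1}^{-2}.
\]
So for $|I|\geq2$, the group $G_I$ has a surface splitting with non-surface vertex groups $V_i$, in which a four times punctured sphere is joined to $V_i$ by two edges and to $V_{i+1}$ by two edges. We denote its tree by $T$, and speak of \emph{$V$-vertices} and \emph{sphere vertices}. For a subinterval $J\subseteq I$, the group $G_J$ belongs to a connected subgraph and is thus a subgroup of $G_I$.

The gluing elements are squared in order to obtain the following branching property.
\begin{itemize}
\item[$(*)$] Let $\varepsilon$ be an edge of $T$ at a $V$-vertex $v$. Its stabiliser is $\langle c^2\rangle$, where $c$ fixes $v$ and is conjugate to a gluing element. At least four edges at $v$ have this same stabiliser, among them the distinct edges $\varepsilon$ and $c\varepsilon$.
\end{itemize}
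Indeed, each gluing element accounts for two edges of the graph of groups, and $c\notin\langle c^2\rangle$. In particular, $T$ has no leaves, and no vertex stabiliser of $T$ fixes an edge.

\begin{lem}\label{L:tower}
Let $J\subseteq I$ be finite non-empty intervals such that $G_I$ is non-abelian. Then $G_I$ is a model of $T_{fg}$ and a hyperbolic tower over $G_J$. If $G_J$ is non-abelian, then $G_J\preceq G_I$.
\end{lem}
\begin{proof}
We may assume $J\neq I$, the first claim being clear for $|I|=1$. Collapsing the subgraph that belongs to $J$ gives a surface splitting with non-surface vertex groups $G_J$ and $V_i$, $i\in I\setminus J$. Sending the letters $s_i,t_i$ of the remaining spheres to $1$ defines a retraction onto the free product of these vertex groups. It maps the group of the $i$-th sphere onto $\langle b_i^2,a_{i+1}^2\rangle$, which is non-abelian since the two generators lie in different factors. Thus $G_I$ is a hyperbolic floor over the free product of $G_J$ and a free group, and hence a tower over $G_J$. Taking $|J|=1$ shows that $G_I$ is a model of $T_{fg}$, and Fact \ref{F:Sela}(2) gives the last claim.
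\end{proof}

\subsection{Rigidity}
Until the end of this section, $I$ is a rigid interval and $G=G_I$. The next two lemmas are instances of known phenomena: see \cite{Wil} for one-endedness, and \cite{RS,Bow,GL} for the JSJ theory behind the second lemma. In our situation they have short direct proofs.

\begin{lem}\label{L:oneend}
The group $G$ has one end.
\end{lem}
\begin{proof}
As $G$ is finitely generated and torsion-free, by Stallings' theorem it suffices to show that $G$ is elliptic in every $G$-tree $T'$ with trivial edge stabilisers.

Fix an edge $\eta$ of $T'$. Let $E$ be the set of edges $\varepsilon$ of $T$ such that $G_\varepsilon$ acts hyperbolically on $T'$ with $\eta$ on its axis. The edges of such an axis form finitely many $G_\varepsilon$-orbits and $G_\eta$ is trivial, so $E$ meets each $G$-orbit of edges in a finite set. Hence $E$ is finite.

We claim that no vertex of $T$ lies on exactly one edge of $E$. For $V$-vertices this follows from $(*)$. Consider a sphere vertex with stabiliser $P=\langle d_1,\ldots,d_4\mid d_1d_2d_3d_4\rangle$. Counting modulo $2$ the edges of the orbit $P\eta$ in a segment $[x,gx]$ of $T'$ defines a homomorphism $\rho\colon P\to\Z/2\Z$, which does not depend on the vertex $x$. Let $m_j$ be the number of $\langle d_j\rangle$-orbits of edges of $P\eta$ on the axis of $d_j$, with $m_j=0$ if $d_j$ is elliptic. Then $\rho(d_j)\equiv m_j$. The edges at our vertex are indexed by the cosets $g\langle d_j\rangle$, and such an edge is in $E$ if and only if $g^{-1}\eta$ lies on the axis of $d_j$. So exactly $m_1+\ldots+m_4$ of them are in $E$. This number is even because $\rho(d_1d_2d_3d_4)=0$, which proves the claim.

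A finite non-empty set of edges of a tree has a leaf, so $E$ is empty. As $\eta$ was arbitrary, all edge stabilisers of $T$ are elliptic in $T'$. Hence the gluing elements are elliptic, and so are the groups $V_i$, by rigidity. The sphere groups are elliptic by Fact \ref{F:dual}. Each vertex stabiliser of $T$ therefore fixes a unique vertex of $T'$. Adjacent ones intersect non-trivially, so they all fix the same vertex.
\end{proof}

\begin{lem}\label{L:rigid}
The groups $V_i$ are elliptic in every cyclic $G$-tree $T'$.
\end{lem}
\begin{proof}
By rigidity, it is enough to show that every edge stabiliser $C=\langle w\rangle$ of $T$ is elliptic in $T'$. Suppose that $w$ is hyperbolic in $T'$. Choose an edge $\eta$ on its axis and put $D=G_\eta$. Then $D$ is cyclic and $D\cap C=\{1\}$.

By $(*)$, there is a vertex $v$ of $T$ with four incident edges whose stabiliser is $C$. For such an edge $\varepsilon$, let $T_\varepsilon$ be the half-tree bounded by $\varepsilon$ that does not contain $v$. These four half-trees are disjoint and $C$-invariant. We claim that for one of them,
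\begin{equation}\label{shallow}
\{\delta\in D\mid \delta x\in T_\varepsilon\}\text{ is finite for every vertex $x$ of $T$.}
\end{equation}
If $D$ acts hyperbolically on $T$, choose $T_\varepsilon$ containing neither end of its axis. Then $T_\varepsilon$ projects to a single point of the axis, and \eqref{shallow} follows. If $D$ fixes a vertex $y$, choose $T_\varepsilon$ not containing $y$. Then $\delta x\in T_\varepsilon$ implies $\delta^{-1}\varepsilon\subseteq[y,x]$, and \eqref{shallow} follows because $\delta\mapsto\delta^{-1}\varepsilon$ is injective on $D$.

Fix a vertex $x'$ of $T'$, and let $T'_\eta$ be the half-tree bounded by $\eta$ that contains the attracting end of $w$. Put
\[
Y=\{g\in G\mid gv\in T_\varepsilon\},\qquad Z=\{g\in G\mid gx'\in T'_\eta\},\qquad W=Y\cap(Z\setminus wZ).
\]
We have $wY=Y$, and projecting to the axis of $w$ shows that each coset $Cg$ meets $Z\setminus wZ$ in exactly one element. Hence $Y$ is the disjoint union of the sets $w^jW$, $j\in\Z$.

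Fix a finite symmetric generating set of $G$. For $X\subseteq G$, let $\partial X$ be the set of $g$ such that, for some generator $s$, exactly one of $g$ and $gs$ lies in $X$. If $g\in\partial Y$, then $g^{-1}\varepsilon$ lies in one of the finitely many segments $[v,sv]$. So $\partial Y$ is contained in finitely many cosets $Cg$. Likewise, $\partial Z$ is contained in finitely many cosets $Dg$. It follows that $\partial Y\cap(Z\setminus wZ)$ is finite and, by \eqref{shallow}, that $\partial Z\cap Y$ is finite. Since
\[
W\cap\partial W\ \subseteq\ \big(\partial Y\cap(Z\setminus wZ)\big)\ \cup\ (\partial Z\cap Y)\ \cup\ w(\partial Z\cap Y),
\]
only finitely many edges of the Cayley graph leave $W$. By Lemma \ref{L:oneend}, $W$ or its complement is finite. The complement contains $wW$, so $W$ is finite in both cases.

Thus $Y=CW$ is a finite union of cosets of $C$. As $C$ fixes $v$, the set $Gv\cap T_\varepsilon$ is bounded. But $T_\varepsilon$ is unbounded, since $T$ has no leaves, and every vertex is within a uniform distance of $Gv$. This is a contradiction.
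\end{proof}

\subsection{The floors of a rigid chain}

\begin{thm}\label{T:floors}
Let $T'$ be the tree of any surface splitting of $G$. Then there is a non-empty invariant set of sphere vertices of $T$ such that $T'$ is obtained from $T$ by collapsing all edges not incident to this set. The vertices in the set become the surface vertices of $T'$.
\end{thm}
\begin{proof}
First, $T'$ is minimal. Otherwise it has a leaf, because the action is cocompact. This leaf gives a non-surface vertex of valence one in the splitting whose group equals the incident edge group, and we may delete it. The adjacent surface group is free of rank at least $2$ and has a basis containing generators of all its other boundary subgroups. So it splits freely relative to the remaining edge groups. This yields a non-trivial free splitting of $G$, contradicting Lemma \ref{L:oneend}.

By Lemma \ref{L:rigid}, the stabilisers of the $V$-vertices and of the edges of $T$ are elliptic in $T'$. In particular, Fact \ref{F:dual} applies to the action of each sphere group on $T'$.

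\medskip\noindent\emph{Step 1. The edge stabilisers of $T'$ are elliptic in $T$.}
For a vertex or edge $x$ of $T$, let $T'_x$ be the fixed subtree of $G_x$ in $T'$ if $G_x$ is elliptic, and its minimal subtree otherwise. By Fact \ref{F:dual}, each edge of $T'_x$ is fixed by a non-trivial element of $G_x$. If $x$ is an endpoint of an edge $\varepsilon$, then $G_\varepsilon$ is elliptic and preserves $T'_x$, so $T'_\varepsilon$ meets $T'_x$. The union of all these subtrees is therefore connected and invariant, hence equal to $T'$. So every edge stabiliser of $T'$ contains a non-trivial element that is elliptic in $T$. Being cyclic, it is elliptic in $T$.

\medskip\noindent\emph{Step 2. The stabiliser $Q=\pi_1(\Sigma)$ of a surface vertex $q$ of $T'$ is the stabiliser of a sphere vertex of $T$.}
Let $\gamma\in Q$ represent an essential curve. Refining $T'$ along an essential curve that crosses $\gamma$, we obtain a cyclic $G$-tree in which $\gamma$ is hyperbolic. By Lemma \ref{L:rigid}, $\gamma$ fixes no $V$-vertex of $T$, and hence no edge of $T$. By Step 1 and Fact \ref{F:dual}, $Q$ fixes a vertex $p$ of $T$, and this must be a sphere vertex. Put $P=G_p\geq Q$.

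Suppose that $P$ is not elliptic in $T'$. The stabiliser of $q$ in $P$ is the non-cyclic group $Q$, so $q$ lies in the minimal subtree of $P$. An essential curve cuts a four times punctured sphere into two pairs of pants. By Fact \ref{F:dual}, $Q$ is therefore the group of a pair of pants, one of whose boundary curves fixes an edge at $q$. So $Q$ has rank $2$, and a primitive element of $Q$ lies in a boundary subgroup of $\Sigma$. The rank forces $\Sigma$ to be a once punctured torus, whose boundary subgroups lie in $[Q,Q]$. This is a contradiction.

Hence $P$ fixes a vertex of $T'$. As $q$ is the only vertex fixed by $Q$, we get $P=Q$.

\medskip\noindent\emph{Step 3. The stabiliser $P$ of each sphere vertex $p$ of $T$ is elliptic in $T'$.}
If not, some $\gamma\in P$ representing an essential curve fixes an edge of $T'$. By Step 2, it lies in a surface vertex group of $T'$, which has the form $G_{p'}$ for a sphere vertex $p'$. Since $\gamma$ fixes no edge at $p$, we have $p'=p$. So $P$ is elliptic after all.

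\medskip\noindent\emph{Step 4. Comparing the trees.}
Call a sphere vertex $p$ \emph{active} if $G_p$ is the stabiliser of a surface vertex of $T'$, and denote that vertex by $f(p)$. Active vertices exist by Step 2. If $x$ is any other vertex of $T$, then $G_x$ is elliptic in $T'$. It fixes no surface vertex, for otherwise it would fix an active vertex of $T$ and hence an edge of $T$. By \eqref{acyl}, it fixes a unique non-surface vertex $f(x)$. The map $f$ is equivariant.

Let $\varepsilon$ be an edge of $T$ with endpoints $x,y$. The non-trivial group $G_\varepsilon$ fixes the segment $[f(x),f(y)]$. By \eqref{acyl}, this segment is a point if neither $x$ nor $y$ is active, and a single edge otherwise. So $f$ induces a map $\bar f\colon\bar T\to T'$ taking edges to edges, where $\bar T$ arises from $T$ by collapsing the edges not incident to an active vertex.

This map is locally injective. At an active vertex, distinct edges have non-trivial stabilisers with trivial intersection, and these cannot lie in a common cyclic group. At any other vertex, distinct edges lead to distinct active vertices, which have distinct stabilisers and hence distinct images. So $\bar f$ is injective, and it is onto because $T'$ is minimal.
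\end{proof}

\begin{cor}\label{C:descent}
Let $I$ be rigid and let $U\subseteq G_I$ be a non-empty generic system. Then $U$ is conjugate into $G_J$ for some proper subinterval $J\subsetneq I$. If $U$ meets $V_i$, then $U\subseteq G_J$ for a proper subinterval $J$ containing $i$.
\end{cor}
\begin{proof}
The set $U$ is finite by Lemma \ref{L:finite}, and $G_I$ is a hyperbolic tower over $H=\langle U\rangle$ by Fact \ref{F:generic}(1). As $G_I$ is one-ended, the non-trivial free group $H$ is not a free factor of it, so the tower has at least one floor. In the tree $T'$ of the top floor, $H$ fixes a non-surface vertex. By Theorem \ref{T:floors}, the stabilisers of these vertices are the conjugates of the groups $G_J$, where $J$ runs through the pieces into which the active spheres cut $I$.

If $U$ meets $V_i$, then by \eqref{acyl} the vertex fixed by $H$ is the one fixed by $V_i$. Its stabiliser is $G_J$ for the piece $J$ containing $i$.
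\end{proof}

\section{Prescribing the ranks}\label{S:ranks}

\subsection{Finitely generated models}

\begin{thm}\label{T:systems}
Consider a chain in which all $a_i$ and $b_i$ are filling, and a finite interval $I$ such that $G_I$ is non-abelian. A subset of $G_I$ is a generic system if and only if it is part of a basis of a conjugate of some $V_i$, $i\in I$.
\end{thm}
\begin{proof}
Bases of $V_i$ are generic systems by Lemma \ref{L:tower} and Fact \ref{F:generic}(1). Hence so are their subsets and conjugates.

For the converse, let $U\neq\emptyset$ be a generic system, and use induction on $|I|$. The case $|I|=1$ is Fact \ref{F:generic}(2). If $|I|\geq2$, then $I$ is rigid. By Corollary \ref{C:descent}, we may conjugate $U$ into $G_J$ for some $J\subsetneq I$. If $G_J$ is non-abelian, then $G_J\preceq G_I$. So $U$ is a generic system in $G_J$, and the induction hypothesis applies. Otherwise $G_J$ is an infinite cyclic group $V_j$. Since $U$ is a basis of $\langle U\rangle$, it consists of a single element. This element is not a proper power, so it generates $V_j$.
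\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
For $1\leq i\leq k$, let $V_i$ be free of rank $n_i$ and let $a_i=b_i$ be a filling element, which exists by Fact \ref{F:filling}. The group $G=G_{[1,k]}$ is a one-ended model of $T_{fg}$ by Lemmas \ref{L:tower} and \ref{L:oneend}. By \eqref{acyl}, applied to $T$,
\begin{equation}\label{disjoint}
gV_ig^{-1}\cap hV_jh^{-1}\neq\{1\}\quad\Longrightarrow\quad i=j\ \text{ and }\ g^{-1}h\in V_i .
\end{equation}
Together with Theorem \ref{T:systems}, this shows that the maximal generic systems of $G$ are exactly the bases of the conjugates of the $V_i$. So these conjugates are the maximal free ground floors, and by \eqref{disjoint} they form $k$ conjugacy classes.

Every finite non-empty set of positive integers can be written as $\{n_1,\ldots,n_k\}$ with $k\geq2$, allowing repetitions. No other set occurs, by Lemma \ref{L:finite}.
\end{proof}

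\begin{exm}
Let $c$ be a filling element of the free group $F_n$. The one-relator group
\[
\langle\, z,F_n,s,t\mid [z^2,s]=[c^2,t]\,\rangle
\]
is a model of $T_{fg}$ whose maximal free ground floors are the conjugates of $\langle z\rangle$ and of $F_n$. So it contains $n$ independent realisations of $p_0$, and also a realisation $z$ that forks with every realisation of $p_0$ in the group.
\end{exm}

\subsection{Countable models}
For a chain with infinitely many indices, let $M$ be the union of the groups $G_I$. By Lemma \ref{L:tower} and the elementary chain theorem, $M$ is a countable model of $T_{fg}$, and every non-abelian $G_I$ is an elementary subgroup of $M$.

\begin{proof}[Proof of Theorem \ref{B}]
(1) Write the given set as $\{n_1,n_2,\ldots\}$, allowing repetitions. Take the chain indexed by $i\geq1$ in which $V_i$ has rank $n_i$ and $a_i=b_i$ is filling. Statement \eqref{disjoint} holds in $M$ because it holds in each $G_I$.

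Let $U\subseteq M$ be a generic system and $u\in U$. By Theorem \ref{T:systems}, each finite subset of $U$ containing $u$ is part of a basis of a conjugate of some $V_i$. By \eqref{disjoint}, this conjugate is determined by $u$. As it has finite rank, $U$ is finite and part of one of its bases. Conversely, all such bases are generic systems. So they are the maximal ones, and $\Spec(M)=\{n_1,n_2,\ldots\}$.

\medskip
(2) We use a chain indexed by $\Z$.
\begin{itemize}
\item For $i\leq0$, the group $V_i$ has rank $1-i$, and $a_i=b_i$ is filling.
\item For $i\geq1$, the group $V_i$ has basis $\{e_i,z_i\}$, the element $a_i$ is filling, and $b_i=z_i$.
\end{itemize}
Every finite interval that has at least two elements and contains a non-positive integer is rigid.

Let $i\leq0$ and let $X$ be a basis of $V_i$. This is a generic system, and we show that it is maximal. Suppose that $X\cup\{u\}$ is a generic system with $u\notin X$. Choose an interval $I\ni i$ of least length such that $u\in G_I$. If $|I|\geq2$, then $G_I\preceq M$, and Corollary \ref{C:descent} gives a shorter such interval. So $u\in V_i=\langle X\rangle$, which contradicts Fact \ref{F:generic}(1). Hence $\Spec(M)$ contains all positive integers.

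It remains to see that $\{e_i\mid i\geq1\}$ is a generic system. It then extends to a maximal one, which has cardinality $\aleph_0$ because $M$ is countable. The argument sets aside one free generator at each step, as is done in \cite[Section 5]{Bru}.

Fix $N\geq2$. For $1\leq j\leq N$, let $E_j$ be the free group on $e_1,\ldots,e_j$, let $E_0$ be trivial, and put $K_j=E_{j-1}*G_{[j,N]}$. For $j<N$, none of $e_1,\ldots,e_j$ occurs in the relations of $K_j$. So $K_j$ is also the group of the chain on $[j,N]$ with free groups
\[
\langle z_j\rangle,\quad E_j*V_{j+1},\quad V_{j+2},\ \ldots,\ V_N
\]
and the same gluing elements. In this description, the subinterval $[j+1,N]$ corresponds to $K_{j+1}$. Thus $K_{j+1}\preceq K_j$ by Lemma \ref{L:tower}, and
\[
K_N\preceq K_{N-1}\preceq\ldots\preceq K_1=G_{[1,N]}\preceq M .
\]
The group $K_N$ is free with basis $\{e_1,\ldots,e_N,z_N\}$. So $\{e_1,\ldots,e_N\}$ is a generic system in $M$ for every $N$.
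\end{proof}

\begin{rem}
Theorem \ref{B} does not say which other sets containing both $\aleph_0$ and finite numbers occur. For instance, we do not know whether some model has $\Spec(M)=\{1,\aleph_0\}$.
\end{rem}

\section{Weight and axes}\label{S:weight}

In this section, $\Gamma$ is a non-cyclic torsion-free hyperbolic group and $\mathbb{M}$ is a large saturated model of $\Th(\Gamma)$.

\begin{defi}
The \emph{preweight} of $tp(\bar a/A)$ is the supremum of the cardinalities of the families that are independent over $A$ and all of whose members fork with $\bar a$ over $A$. The \emph{weight} of a type is the supremum of the preweights of its non-forking extensions.
\end{defi}

The proofs in \cite{Skl,Bru} apply Whitehead graphs to a realisation of the type in a free group. As we have no such realisation, we will instead exhibit formulas that are non-generic for \emph{every} value of their parameter. This can be tested in the single group $L=\Gamma*\langle e\rangle$, by an argument that goes back to Poizat (see \cite{Pil08}).

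\begin{lem}\label{L:Poizat}
Suppose that $\bar a\in\mathbb{M}$ is a tuple of non-trivial elements and that $\varphi(x,\bar a)$ is generic. Then there is a tuple $\bar a'$ of non-trivial elements of $\Gamma$ such that $L\models\varphi(e,\bar a')$.
\end{lem}
\begin{proof}
For fixed $k$, the statement that $k$ left translates of $\varphi(x,\bar a)$ cover the group is a first order property of $\bar a$. So it holds in $\Gamma$ for some tuple $\bar a'$ of non-trivial elements, with translating elements $g_1,\ldots,g_k\in\Gamma$. By Fact \ref{F:Sela}(2), we have $\Gamma\preceq L$. Hence $L\models\varphi(g_j^{-1}e,\bar a')$ for some $j$. Now apply the automorphism of $L$ that fixes $\Gamma$ pointwise and sends $e$ to $g_je$.
\end{proof}

\begin{cor}\label{C:free}
If $y\in\mathbb{M}$ is generic over a subgroup $A$, then $\langle A,y\rangle=A*\langle y\rangle$ and $y$ has infinite order.
\end{cor}
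\begin{proof}
Otherwise $y$ satisfies an equation $u(x,\bar a)=1$, where $u$ is a non-empty reduced word of $A*\langle x\rangle$ with non-trivial coefficients $\bar a$. This formula is then generic, and Lemma \ref{L:Poizat} contradicts the normal form theorem in $L$.
\end{proof}

Fix $n\geq1$. We define words in the variables $x_0,\ldots,x_n$ by
\[
g_0=x_0,\qquad g_j=g_{j-1}^3\,x_j\,g_{j-1}^3\,x_j^{-1}\quad(1\leq j\leq n),\qquad w=g_n^{\,2n+2}.
\]
Let $\theta(x_0,\ldots,x_n)$ be the conjunction, over $1\leq j\leq n$, of the inequations
\[
[g_{j-1},\,x_jg_{j-1}x_j^{-1}]\neq1,\qquad [g_{j-1},g_n]\neq1,\qquad [x_j,g_n]\neq1 .
\]
It implies that all $g_j$ are non-trivial. A basis of a free group satisfies $\theta$. Indeed, neither $g_j$ nor $x_jg_{j-1}x_j^{-1}$ lies in a factor of $\langle x_0,\ldots,x_{j-1}\rangle*\langle x_j\rangle$, whereas the centraliser of a non-trivial element of a factor is contained in that factor.

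The next statement is in the spirit of Baumslag's lemma on large powers \cite{Bau}. Its point is that one exponent works for all values of the variables.

\begin{prop}\label{P:axes}
Let $x_0\in\Gamma$ and $x_1,\ldots,x_n\in L$ satisfy $\theta$. Then $wx_iw^{-1}\neq e$ for all $1\leq i\leq n$.
\end{prop}
\begin{proof}
View $L$ as an HNN extension of $\Gamma$ over the trivial group, and let it act on the Bass-Serre tree. Edge stabilisers are trivial, $\Gamma$ fixes a vertex $o$, and $e$ is hyperbolic of translation length $1$ with $o$ on its axis. For $g\neq1$, let $\ell(g)$ be its translation length and let $A(g)$ be its axis or its unique fixed vertex. As $L$ is torsion-free, $A(g^3)=A(g)$. If the axes of two hyperbolic elements $g,h$ share a segment longer than $\ell(g)+\ell(h)$, then a commutator of $g^{\pm1}$ and $h^{\pm1}$ fixes an edge. Thus
\begin{equation}\label{overlap}
[g,h]\neq1\quad\Longrightarrow\quad\operatorname{diam}\big(A(g)\cap A(h)\big)\leq\ell(g)+\ell(h).
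\end{equation}

We first show that for $1\leq j\leq n$,
\begin{equation}\label{step}
\begin{gathered}
A(g_j)\cap A(g_{j-1})\neq\emptyset,\qquad \ell(g_j)\geq\ell(g_{j-1}),\\
\ell(g_j)\geq 2\dist\big(A(g_{j-1}),\,x_jA(g_{j-1})\big).
\end{gathered}
\end{equation}
Write $g_j=XY$ with $X=g_{j-1}^3$ and $Y=x_jXx_j^{-1}$, and put $l=\ell(g_{j-1})$. There are three cases.

If $A(X)$ and $A(Y)$ are disjoint and at distance $d$, then $XY$ has translation length $6l+2d$, and its axis contains the bridge between them. If they meet and $l=0$, then $XY$ is a non-trivial element fixing the same vertex as $X$. In both cases, \eqref{step} holds.

Finally, suppose that they meet and $l>0$. By $\theta$ and \eqref{overlap}, their intersection has length at most $2l$. Choose a vertex $p$ in it, and consider the $XY$-invariant path through $\ldots,p,Xp,XYp,XYXp,\ldots$, which consists of segments of length $3l$. It backtracks alternately along translates of $[p,X^{-1}p]\cap[p,Yp]$ and of $[p,Xp]\cap[p,Y^{-1}p]$. These two arcs lie in $A(X)\cap A(Y)$ on opposite sides of $p$, so their total length is at most $2l$. After cancellation, a piece of length at least $l$ remains of each segment. The resulting line is the axis of $XY$. It meets $[p,Xp]\subseteq A(X)$, and $\ell(XY)\geq2l$. This proves \eqref{step}.

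Now suppose that $wx_iw^{-1}=e$, so that $\ell(x_i)=1$. Put $\lambda=\ell(g_n)$, so that $\ell(g_j)\leq\lambda$ for all $j$. If $g_{i-1}$ is elliptic, then $x_i$ moves its fixed vertex. So in any case $\lambda\geq\ell(g_i)\geq1$ by \eqref{step}. If $A(g_{i-1})$ and $A(x_i)$ are at distance $d>0$, then $A(g_{i-1})$ and $x_iA(g_{i-1})$ are at distance $2d+1$. Hence \eqref{step} also gives
\[
\dist\big(A(g_{i-1}),A(x_i)\big)\leq\lambda .
\]

Let $\pi$ be the projection onto the line $A(g_n)$. It does not increase distances. By $\theta$ and \eqref{overlap}, each of $A(g_1),\ldots,A(g_{i-1})$ and $A(x_i)$ has a projection of diameter at most $2\lambda$. Consecutive members of the sequence $\{o\}=A(g_0),A(g_1),\ldots,A(g_{i-1})$ intersect. Therefore every point of $\pi(A(x_i))$ is within distance
\[
2\lambda(i-1)+\lambda+2\lambda\leq(2n+1)\lambda
\]
of $\pi(o)$. But $w$ translates $A(g_n)$ by $(2n+2)\lambda$, so $\pi(A(e))=w\,\pi(A(x_i))$ does not contain $\pi(o)$. This contradicts $o\in A(e)$.
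\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
A tuple realising a non-algebraic type has a non-trivial entry $a$. It suffices to find, for each $n$, an independent set of $n$ elements each of which forks with $a$.

Choose $y_1,\ldots,y_n\in\mathbb{M}$ such that $y_j$ is generic over $\langle a,y_1,\ldots,y_{j-1}\rangle$. They are independent. As $\mathbb{M}$ is torsion-free, Corollary \ref{C:free} shows that $a,y_1,\ldots,y_n$ form a basis of a free group, so they satisfy $\theta$. Put
\[
h=w(a,y_1,\ldots,y_n),\qquad u_i=hy_ih^{-1}.
\]
Conjugation by $h$ is an automorphism of $\mathbb{M}$. Hence $u_1,\ldots,u_n$ are independent as well, and each of them is generic over $\emptyset$.

The element $u_i$ satisfies $\varphi_i(x,a)$, where $\varphi_i(x,x_0)$ is the formula
\[
\exists x_1\ldots\exists x_n\ \big(\theta(x_0,\ldots,x_n)\ \wedge\ x=wx_iw^{-1}\big).
\]
By Proposition \ref{P:axes}, there is no $a'\in\Gamma$ with $L\models\varphi_i(e,a')$. So $\varphi_i(x,a)$ is not generic, by Lemma \ref{L:Poizat}. Thus $tp(u_i/a)$ is a non-generic extension of a generic type, and $u_i$ forks with $a$.
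\end{proof}

\end{document}
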